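\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\PP}{\mathcal P}
\newcommand{\cc}{\mathbf c}
\newcommand{\mm}{\mathbf m}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rel}{\operatorname{relint}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{An elementary approach to Radial Isotropy and the Paulsen Problem for matrix frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short, self-contained proof of the theorem of Chindris and Ismaeel on the Paulsen problem for real matrix frames. We show in Theorem \ref{paulsen} that every $\varepsilon$-nearly equal-norm Parseval frame of matrices with $d$ rows is within squared distance $\frac32\varepsilon d^2$ of an equal-norm Parseval frame; their bound was $46\varepsilon d^2$. The proof consists of minimizing a log-determinant and summing one scalar inequality.

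The same log-determinant yields their Matrix Radial Isotropy Theorem without quiver invariant theory (Theorem \ref{rif}). An independent variational argument gives the bound $320\varepsilon d$, which has the optimal order (Theorem \ref{linear}).
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A frame is easily made Parseval, and just as easily made equal-norm, but each correction spoils the other. The Paulsen problem asks how far a frame must move to acquire both properties when it nearly has them.

The early estimates \cite{BC,CFM} depend on the number of vectors. Kwok, Lau, Lee, and Ramachandran \cite{KLLR} removed this dependence, bounding the squared distance by $O(\varepsilon d^{13/2})$. Hamilton and Moitra \cite{HM} obtained $O(\varepsilon d^2)$ by combining radial isotropic position \cite{Bar,For} with majorization. Chindris and Ismaeel \cite{CI} carried that proof over to frames of matrices, after establishing radial isotropy for such frames through quiver invariant theory. Our main purpose is to simplify the proof of their bound.

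Cahill and Casazza \cite{CC} asked whether the true order for frames of vectors is $\varepsilon d$. No smaller order is possible in general (see \cite{BKN}). Ramachandran \cite{Ram} reached this order in certain ranges of the parameters. Mixon, Needham, and Shonkwiler \cite{MNS} recently proved the bound $3\varepsilon d$ for complex frames, by an argument that needs complex scalars. As they report, Ramachandran and Lau \cite[Section 7]{RL} have announced the bound $O(\varepsilon d)$ for real frames of vectors, with a proof to appear.

We follow the terminology of \cite{CI}. Fix positive integers $n>d$ and $d_1,\ldots,d_n$, and put $N=d_1+\ldots+d_n$. We write $\|\cdot\|$ for the Frobenius or Euclidean norm and $\|\cdot\|_\op$ for the operator norm. For tuples $\F=\{X_1,\ldots,X_n\}$ and $\W=\{W_1,\ldots,W_n\}$ with $X_i,W_i\in\RR^{d\times d_i}$, set
$$
S_\F=\sum_{i=1}^nX_iX_i^T,\qquad \dist^2(\F,\W)=\sum_{i=1}^n\|X_i-W_i\|^2 .
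$$
The tuple $\F$ is a \emph{matrix frame} if $S_\F$ is positive definite. It is an \emph{equal-norm Parseval matrix frame} (``equal-norm PMF'') if $S_\F=I_d$ and $\|X_i\|^2=d/n$ for all $i$. It is an \emph{$\varepsilon$-nearly equal-norm PMF} if
$$
\|S_\F-I_d\|_\op\le\varepsilon\quad\text{and}\quad\Bigl|\|X_i\|^2-\frac dn\Bigr|\le\varepsilon\frac dn,\ \forall i\in[n].
$$

Given $\cc\in\RR^n_{>0}$, the pair $(\F,\cc)$ is a \emph{radial isotropic frame} (``RIF'') if $\sum_ic_iX_iX_i^T/\|X_i\|^2=I_d$. A matrix $A\in\GL(d)$ \emph{transforms $(\F,\cc)$ into a RIF} if $(\{AX_i\},\cc)$ is one. A \emph{degeneration} of $\F$ is a limit of tuples $\{s_iAX_i\}$ with $A\in\GL(d)$ and $s_i\in\RR^\times$. The \emph{orbit polytope} of $\F$ is
$$
K_\F=\Bigl\{\cc\in\RR^n_{\ge0}\Bigm|\sum_{i=1}^nc_i=d,\ \sum_{i\in I}c_i\le\dim\sum_{i\in I}\Col(X_i),\ \forall I\subseteq[n]\Bigr\},
$$
where $\Col$ denotes the column space.

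\subsection{Our results}
For a matrix frame $\F$ and $t\in\RR^n$, let
$$
Q(t)=\sum_{i=1}^ne^{t_i}X_iX_i^T,\qquad\Phi(t)=\log\det Q(t),\qquad f_\F(\cc)=\inf_{t\in\RR^n}\{\Phi(t)-\langle t,\cc\rangle\}.
$$
Let $B$ range over the sets of $d$ columns of $[X_1|\ldots|X_n]$ that form a basis of $\RR^d$, with columns distinguished by their positions. Write $\Delta_B>0$ for the squared determinant of $B$, and $\mm_B\in\RR^n$ for the vector counting the columns that $B$ takes from each $X_i$.

The first statement contains \cite[Theorems 1 and 3]{CI}. It needs neither rational weights nor the local semi-simplicity assumed there in part (3).

\begin{theorem}[\textbf{Matrix Radial Isotropy}]\label{rif}
Let $\F$ be a matrix frame and let $\cc\in\RR^n_{>0}$ satisfy $\sum_ic_i=d$.
\begin{enumerate}
\item $f_\F(\cc)$ is finite if and only if $\cc\in K_\F$.
\item If $\cc\in K_\F$, then $\F$ has a degeneration $\widetilde\F$ such that $(\widetilde\F,\cc)$ is a RIF and $\cc\in K_{\widetilde\F}$.
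\item The following are equivalent: {\rm(i)} $\cc\in\rel(K_\F)$; {\rm(ii)} $(\F,\cc)$ can be transformed into a RIF; {\rm(iii)} the infimum $f_\F(\cc)$ is attained.
\item The infimum is attained at $t$ if and only if $\sum_B\Delta_Be^{\langle t,\mm_B\rangle}(\mm_B-\cc)=0$. In that case $Q(t)^{-1/2}$ transforms $(\F,\cc)$ into a RIF.
\end{enumerate}
\end{theorem}

Our main result strengthens \cite[Theorem 2]{CI}, which gives $46\varepsilon d^2$ for $\varepsilon<0.3$.

\begin{theorem}[\textbf{The Paulsen problem for matrix frames}]\label{paulsen}
For every $\varepsilon>0$ and every $\varepsilon$-nearly equal-norm PMF $\F$, there is an equal-norm PMF $\W$ with
$$
\dist^2(\F,\W)\le\tfrac32\,\varepsilon d^2 .
$$
\end{theorem}

The whole proof is Lemma \ref{gradient} together with Section \ref{sec-paulsen}, and it uses only calculus and the spectral theorem. From Hamilton and Moitra we keep the idea of comparing a generic frame with its radial isotropic scaling, row by row, using weights linear in the row index. The simplification comes from Lemma \ref{stair}, which treats the errors in the frame operator and in the norms at once, for arbitrary tuples. It replaces the preliminary normalization, the perturbation estimates, the auxiliary frame, the majorization and transport lemmas, and the triangle inequalities of \cite{HM,CI}. The existence of the scaling takes a few lines, so neither Barthe's theorem nor the theorem of \cite{CI} on general quivers is needed. We do not reprove the latter.

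Our last result is a complement. Its proof is longer than that of Theorem \ref{paulsen} and independent of it. It includes real frames of vectors, and we know of no earlier published proof for that case.

\begin{theorem}[\textbf{A linear bound}]\label{linear}
For $0<\varepsilon<0.3$ and every $\varepsilon$-nearly equal-norm PMF $\F$, there is an equal-norm PMF $\W$ with $\dist^2(\F,\W)\le320\,\varepsilon d$.
\end{theorem}

\section{Background on scalings}

The \emph{scaling} of a matrix frame $\F$ by $t\in\RR^n$ is the tuple $\F^t$ of matrices
$$
X_i^t=e^{t_i/2}Q(t)^{-1/2}X_i,\qquad i\in[n].
$$
Its relation to $\Phi$ is standard. See \cite{Bar} for vectors and \cite{GS} for positive semi-definite matrices.

\begin{lemma}\label{gradient}
We have $S_{\F^t}=I_d$ and $\frac{\partial\Phi}{\partial t_i}(t)=\|X_i^t\|^2$ for all $i\in[n]$.
\end{lemma}

\begin{proof}
First, $S_{\F^t}=Q(t)^{-1/2}Q(t)Q(t)^{-1/2}=I_d$. Second, Jacobi's formula gives $\frac{\partial\Phi}{\partial t_i}(t)=\Tr\bigl(Q(t)^{-1}e^{t_i}X_iX_i^T\bigr)=\|X_i^t\|^2$.
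\end{proof}

\section{Matrix Radial Isotropy}

Barthe's method \cite{Bar} applies to matrices directly, once $K_\F$ is identified by the greedy argument of Edmonds \cite{Edm}.

\begin{lemma}\label{hull}
The orbit polytope of a matrix frame is the convex hull of the vectors $\mm_B$.
\end{lemma}

\begin{proof}
Each $\mm_B$ lies in $K_\F$. Conversely, take $\cc\in K_\F$ and $t\in\RR^n$, and relabel so that $t_1\ge\ldots\ge t_n$. Build $B$ from as many independent columns of $X_1$ as possible, then extend it by as many columns of $X_2$ as possible, and so on. The $k$th partial sum of $\mm_B$ is $\dim\sum_{i\le k}\Col(X_i)$. This is at least $c_1+\ldots+c_k$, with equality for $k=n$. Summation by parts gives $\langle t,\mm_B-\cc\rangle\ge0$. Hence no hyperplane strictly separates $\cc$ from the convex hull.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rif}]
By the Cauchy--Binet formula,
\begin{equation}\label{CB}
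\Phi(t)-\langle t,\cc\rangle=\log\sum_B\Delta_Be^{\langle t,\mm_B-\cc\rangle}.
\end{equation}
This function is convex. By Lemma \ref{hull}, it differs by a bounded amount from the positively homogeneous function $h(t)=\max_{z\in K_\F}\langle t,z-\cc\rangle$.

\smallskip\noindent
(1) The function $h$ is bounded below exactly when $h\ge0$, that is, when $\cc\in K_\F$.

\smallskip\noindent
(4) The minimizers of \eqref{CB} are its critical points, which are the solutions of the stated equation. At such a point $\|X_i^t\|^2=c_i$ and $S_{\F^t}=I_d$ by Lemma \ref{gradient}. Thus $Q(t)^{-1/2}$ transforms $(\F,\cc)$ into a RIF.

\smallskip\noindent
(3) Assume (i). The function \eqref{CB} depends only on the projection of $t$ to the span $L$ of $K_\F-\cc$. It tends to infinity on $L$, because $K_\F-\cc$ contains a ball of $L$ around $0$. This gives (iii).

Assume (iii). Then (ii) holds by (4). Also by (4), $\cc$ is a convex combination of all the $\mm_B$ with positive coefficients, which gives (i).

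Finally, if $A$ transforms $(\F,\cc)$ into a RIF, put $e^{t_i}=c_i/\|AX_i\|^2$. Then $Q(t)^{-1}=A^TA$, so $\|X_i^t\|^2=c_i$. Hence $t$ is a critical point, and (iii) holds.

\smallskip\noindent
(2) Approximate $\cc$ by positive vectors $\cc'\in\rel(K_\F)$. By (3), each $\cc'$ is the vector of squared norms of a scaling of $\F$. A subsequence of these scalings converges to a tuple $\widetilde\F$ with $S_{\widetilde\F}=I_d$ and squared norms $\cc$. So $(\widetilde\F,\cc)$ is a RIF, and $\cc\in K_{\widetilde\F}$ by (3).
\end{proof}

\section{The Paulsen Problem for matrix frames}\label{sec-paulsen}

We state two lemmas, deduce Theorem \ref{paulsen}, and then prove the lemmas. Call $\F$ \emph{generic} if any $d$ of the vectors $x_1,\ldots,x_n$ are linearly independent, where $x_i$ is the first column of $X_i$. Generic tuples are matrix frames, and they are dense among all tuples.

\begin{lemma}\label{exist}
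Every generic tuple has a scaling that is an equal-norm PMF.
\end{lemma}

\begin{lemma}[\textbf{The staircase inequality}]\label{stair}
Let $\F=\{X_i\}$ be any tuple and let $\W=\{s_iAX_i\}$, where $A$ is symmetric positive definite and all $s_i>0$. Then
$$
\dist^2(\F,\W)\le d\sum_{i=1}^n\bigl|\|W_i\|^2-\|X_i\|^2\bigr|+\frac{d^2}2\|S_\W-S_\F\|_\op .
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{paulsen}]
By the two lemmas, every generic $\F$ admits an equal-norm PMF $\W$ with
$$
\dist^2(\F,\W)\le d\sum_{i=1}^n\Bigl|\frac dn-\|X_i\|^2\Bigr|+\frac{d^2}2\|I_d-S_\F\|_\op .
$$
Since the equal-norm PMFs form a compact set, the same holds for every $\F$ by passing to a limit. For an $\varepsilon$-nearly equal-norm PMF, the right-hand side is at most $\varepsilon d^2+\frac12\varepsilon d^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{exist}]
Let $\eta>0$ be the least squared determinant of $d$ of the vectors $x_i$. Given $t\in\RR^n$, let $I$ index its $d$ largest coordinates. Since $Q(t)\succeq\sum_{i\in I}e^{t_i}x_ix_i^T$, we have $\Phi(t)\ge\log\eta+\sum_{i\in I}t_i$. Therefore
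$$
\Phi(t)-\frac dn\sum_{i=1}^nt_i\ \ge\ \log\eta+\frac1n\sum_{i\in I,\,j\notin I}(t_i-t_j)\ \ge\ \log\eta+\frac{\max_it_i-\min_it_i}n .
$$
The left-hand side is unchanged when a constant is added to all the $t_i$, so it attains a minimum. There all partial derivatives of $\Phi$ equal $d/n$, and $\F^t$ is an equal-norm PMF by Lemma \ref{gradient}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stair}]
Let $u_1,\ldots,u_d$ be orthonormal eigenvectors of $A$, with eigenvalues $\lambda_1\ge\ldots\ge\lambda_d>0$. Then $u_\ell^TW_i=s_i\lambda_\ell\,u_\ell^TX_i$. Put
$$
D_{\ell i}=\|u_\ell^TW_i\|^2-\|u_\ell^TX_i\|^2,\qquad k_i=\#\{\ell\mid s_i\lambda_\ell\ge1\}.
$$
We have $D_{\ell i}\ge0$ for $\ell\le k_i$ and $D_{\ell i}\le0$ for $\ell>k_i$. The odd integer $2k_i+1-2\ell$ has the same sign pattern. Since $(z-1)^2\le|z^2-1|$ for $z>0$, it follows that
$$
\|u_\ell^T(W_i-X_i)\|^2\le|D_{\ell i}|\le(2k_i+1-2\ell)D_{\ell i}=(2k_i-d)D_{\ell i}+(d+1-2\ell)D_{\ell i}.
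$$
Summing over $\ell$ and $i$ gives
$$
\dist^2(\F,\W)\le\sum_{i=1}^n(2k_i-d)\bigl(\|W_i\|^2-\|X_i\|^2\bigr)+\sum_{\ell=1}^d(d+1-2\ell)\,u_\ell^T(S_\W-S_\F)u_\ell .
$$
It remains to note that $|2k_i-d|\le d$ and $\sum_\ell|d+1-2\ell|=\lfloor d^2/2\rfloor$.
\end{proof}

\section{A linear bound for the Paulsen Problem}

Here no scaling theorem is used. We minimize the squared distance plus a penalty on the norms, in the spirit of Ekeland's principle \cite{Eke}, and show that the penalty vanishes at a minimizer. The second-order variations, in directions from the kernel of the frame, are modeled on those of Benedetto and Fickus \cite{BF}.

Identify a tuple $\{Y_i\}$ with the matrix $Y=[Y_1|\ldots|Y_n]$. Set
$$
\PP=\{Y\in\RR^{d\times N}\mid YY^T=I_d\},\qquad p(Y)=(\|Y_i\|^2)_{i\in[n]},\qquad z_+=\max\{z,0\}.
$$
The next lemma collects the optimality conditions. We prove it after the theorem.

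\begin{lemma}\label{optimal}
Let $U,W\in\PP$, $\mu\in\RR^n$ and $\kappa>0$. Put $p=p(W)$ and $r=\|W-U\|$. Suppose that $W$ minimizes
$$
G(Y)=\|Y-U\|^2+\langle\mu,p(Y)\rangle+\frac\kappa2\|p(Y)-p\|^2
$$
on $\PP$. Then there are real numbers $\alpha_a,\beta_b$ and probability vectors $(\nu_{ai})_{i\in[n]}$, $(\pi_{bi})_{i\in[n]}$, for $a\in[d]$ and $b\in[N-d]$, such that:
\begin{enumerate}
\item $\sum_a\nu_{ai}=p_i$ and $\sum_b\pi_{bi}\ge1-p_i$ for all $i$;
\item $\sum_{a,i}\nu_{ai}(\alpha_a-\mu_i)^2\le r^2$ and $\sum_{b,i}\pi_{bi}(\beta_b-\mu_i)^2\le r^2$;
\item $\sum_{a,b}(\alpha_a-\beta_b-1)_+^3\le4\kappa r^2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{linear}]
Let $X$ be the matrix of $\F$, and put $q=d/n$ and $U=S_\F^{-1/2}X\in\PP$. The eigenvalues $\lambda$ of $S_\F$ lie in $[1-\varepsilon,1+\varepsilon]$, so
$$
\|U-X\|^2=\sum_\lambda(1-\sqrt\lambda)^2\le\varepsilon^2d,\qquad|p_i(U)-q|\le\frac{2\varepsilon}{1-\varepsilon}\,q\le3\varepsilon q .
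$$
Let $\sigma=1$ if $q>\frac12$ and $\sigma=-1$ otherwise. Define $y(Y)\in\RR^n$ by $y_i(Y)=(\sigma(p_i(Y)-q))_+$. For $Y\in\PP$ we have $\sum_ip_i(Y)=nq$, so $y(Y)=0$ exactly when $Y$ is an equal-norm PMF.

Put $\delta=3\varepsilon q\sqrt n\ge\|y(U)\|$, and let $W$ minimize
$$
\|Y-U\|^2+100\sqrt{n\delta\,\|y(Y)\|}
$$
on the compact set $\PP$. Write $r=\|W-U\|$, $p=p(W)$ and $y=y(W)$. Comparison with $Y=U$ gives
$$
r^2\le100\sqrt n\,\delta=300\,\varepsilon d\quad\text{and}\quad\|y\|\le\delta .
$$
Thus $\|W-X\|^2\le(\sqrt{300}+\sqrt{0.3})^2\varepsilon d\le320\,\varepsilon d$, and it is enough to show that $y=0$.

\smallskip
Suppose that $y\ne0$, and set $\kappa=50\sqrt{n\delta}\,\|y\|^{-3/2}$. The penalty is a concave function of $\|y(Y)\|^2$, with derivative $\kappa/2$ at $\|y\|^2$. Moreover,
$$
\|y(Y)\|^2\le\|y+\sigma(p(Y)-p)\|^2,
$$
with equality at $Y=W$. Hence $W$ minimizes the function $G$ of Lemma \ref{optimal} for $\mu=\sigma\kappa y$. The number $m=\|\mu\|/\sqrt n=50\sqrt{\delta/\|y\|}$ satisfies
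\begin{equation}\label{size}
m\ge50,\qquad\kappa r^2\le5000\,n\,(\delta/\|y\|)^{3/2}=\frac{nm^3}{25}.
\end{equation}

Let $J=\{i\mid y_i>0\}$. If $\sigma=1$, then $p_i>\frac12$ on $J$ and $\sum_{i\notin J}(1-p_i)\ge\sum_{i\notin J}(q-p_i)=\|y\|_1$. Part (1) of the lemma then gives
\begin{equation}\label{mass}
\sum_a\nu_{ai}\ge\frac12,\ \forall i\in J,\qquad\sum_{i\notin J}\sum_b\pi_{bi}\ge\|y\|_1 .
\end{equation}
If $\sigma=-1$, then $1-p_i>\frac12$ on $J$ and $\sum_{i\notin J}p_i\ge\sum_{i\notin J}(p_i-q)=\|y\|_1$. In this case we rename $(-\beta,\pi,-\alpha,\nu,-\mu)$ as $(\alpha,\nu,\beta,\pi,\mu)$, exchanging the ranges of $a$ and $b$. This preserves parts (2) and (3), and \eqref{mass} holds again. In both cases we now have $\mu=\kappa y$.

Put $\theta=(\min_b\beta_b)_+$ and $g_a=(\alpha_a-\theta-1)_+$. Since $\mu$ vanishes outside $J$, part (2) and \eqref{mass} give $\theta^2\|y\|_1\le r^2$. Together with part (3), this yields
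\begin{equation}\label{theta}
\theta^2\|\mu\|_1\le\kappa r^2,\qquad\sum_ag_a^3\le4\kappa r^2 .
\end{equation}
For $i\in J$, let $\rho_{ai}=\nu_{ai}/\sum_{a'}\nu_{a'i}$. Then $\sum_a\rho_{ai}=1$, $\rho_{ai}\le2\nu_{ai}$, and $\sum_{i\in J}\rho_{ai}\le2$. Multiply the inequality
$$
\mu_i\le\theta+1+|\mu_i-\alpha_a|+g_a
$$
by $\rho_{ai}\mu_i$, and sum over all $a$ and all $i\in J$. H\"older's inequality, part (2), and \eqref{theta} give
$$
nm^2=\|\mu\|^2\le(\kappa r^2\|\mu\|_1)^{1/2}+\|\mu\|_1+\sqrt2\,r\|\mu\|+2(\kappa r^2)^{1/3}\|\mu\|_{3/2}.
$$
Here $\|\mu\|_s\le n^{1/s}m$ for $1\le s\le2$, and $r\le2\sqrt d<2\sqrt n$. Dividing by $nm^2$ and using \eqref{size}, we obtain
$$
1\le\frac15+\frac1{50}+\frac{2\sqrt2}{50}+\frac2{25^{1/3}}<0.98,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{optimal}]
Let $E_i$ be the projection of $\RR^N$ onto its $i$th block of coordinates. Put $M=\sum_i\mu_iE_i$ and $R=W-U$. By the Lagrange multiplier rule, there is a symmetric $d\times d$ matrix $\Lambda$ with
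$$
R=\Lambda W-WM .
$$
Choose an orthonormal eigenbasis $(u_a)$ of $\Lambda$, with eigenvalues $\alpha_a$. Choose an orthonormal basis $(v_b)$ of $\ker W$ that diagonalizes the quadratic form $v^TMv$ on $\ker W$, and put $\beta_b=v_b^TMv_b$. The vector $(M-\beta_b)v_b$ is orthogonal to $\ker W$, so it is fixed by $W^TW$. Therefore
\begin{equation}\label{first}
u_a^TW(\alpha_a-M)=u_a^TR,\qquad(M-\beta_b)v_b=W^TWMv_b=-W^TRv_b .
\end{equation}
Define $\nu_{ai}=\|u_a^TWE_i\|^2$ and $\pi_{bi}=\|E_iv_b\|^2$. These are probability vectors in $i$, with $\sum_a\nu_{ai}=p_i$ and $\sum_b\pi_{bi}=d_i-p_i$. This proves (1). Summing the squared norms in \eqref{first} over $a$, respectively $b$, proves (2).

For (3), let $W+Z\in\PP$. Then $WZ^T+ZW^T=-ZZ^T$, so $2\langle\Lambda W,Z\rangle=-\langle\Lambda Z,Z\rangle$. Hence
$$
0\le G(W+Z)-G(W)=\langle Z,Z+ZM-\Lambda Z\rangle+\frac\kappa2\|p(W+Z)-p\|^2 .
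$$
Apply this to $Z=u_a\bigl((\cos\varphi-1)u_a^TW+(\sin\varphi)v_b^T\bigr)$, which rotates the row $u_a^TW$ towards $v_b^T$. Dividing by $\varphi^2$ and letting $\varphi\to0$, we get
\begin{equation}\label{second}
\alpha_a-\beta_b-1\le2\kappa\sum_i(u_a^TWE_iv_b)^2 .
\end{equation}
Put $T_i=WE_iW^T$. Since $M$ commutes with $E_i$, \eqref{first} gives
$$
(\alpha_a-\beta_b)\,u_a^TWE_iv_b=u_a^T(RE_i-T_iR)v_b .
$$
Multiplying \eqref{second} by $(\alpha_a-\beta_b)^2$ and summing over the pairs with $\alpha_a-\beta_b>1$, we find
$$
\sum_{a,b}(\alpha_a-\beta_b-1)_+^3\le2\kappa\sum_i\|RE_i-T_iR\|^2\le2\kappa\sum_i\bigl(\|RE_i\|^2+\|T_iR\|^2\bigr)\le4\kappa r^2 .
$$
The second inequality holds because $\langle RE_i,T_iR\rangle=\|T_i^{1/2}RE_i\|^2\ge0$. The third holds because $\sum_iE_i=I_N$ and $\sum_iT_i^2\preceq\sum_iT_i=I_d$.
\end{proof}

\end{document}
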